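\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}[1]{{\mathcal H}^{#1}}
\newcommand{\Leb}[1]{{\mathcal L}^{#1}}
\newcommand{\redb}{\partial^{*}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}

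\title[Pairings as scalar products]{Pairings as scalar products: logarithmic averages of divergence-measure fields and integral representations in the dual of $BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Anzellotti's pairing between an essentially bounded divergence-measure field $F$ and a function of bounded variation $u$ is an ordinary scalar product $F^\sharp\cdot Du$. Here $F^\sharp$ is an explicit Borel representative of $F$, independent of $u$, obtained by averaging $F$ against the scale invariant measure $|x-y|^{-n}dy$. This gives pointwise formulas for all $\lambda$-pairings and normal traces, and an integral representation on the whole of $BV$ for every measure in the dual of $BV$. The same argument shows that every flat cochain acts on all flat chains of finite mass by integration of a single Borel form. The logarithmic averaging is necessary: a maximal normal trace is almost everywhere a strong trace in dimension $n\le3$, but only in the logarithmic sense for $n\ge4$. Finally, we show that the integral representation of the whole dual of $BV$, obtained by Fusco and Spector under the Continuum Hypothesis, is independent of ZFC, and we give a variant which holds in ZFC.
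\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The most elementary way to produce a continuous linear functional on the space $BV(\Omega)$, for an open set $\Omega\subset\R^n$, is to fix a bounded Borel vector field $G$ and to consider
\begin{equation}\label{eq:elementary}
u\mapsto\int_\Omega G\cdot dDu .
\end{equation}
One would like to know how much of the dual space is described by formulas of this kind. The question can be asked for the functionals which occur in the Calculus of Variations, and for the whole of $BV(\Omega)^*$. In this paper we deal with both.

The first class consists of the measures in the dual of $BV$ \cite{MZ,PT,CL}, that is, of the functionals acting on bounded functions as $\T_\mu(u)=\int_\Omega u^*\,d\mu$, where $u^*$ is the precise representative. By the results of Phuc and Torres \cite{PT}, refined by Comi and Leonardi \cite{CL}, on a bounded Lipschitz domain these are exactly the finite measures of the form $\mu=\Div F$ with $F\in L^\infty(\Omega;\R^n)$. Such an $F$ is called a divergence-measure field, and we write $F\in\DM^\infty(\Omega)$. Formally, $\T_\mu$ is given by \eqref{eq:elementary} with $G=-F$, up to a boundary term. However, $F$ is defined only up to Lebesgue negligible sets, and $Du$ may be concentrated on one of them. Since the work of Anzellotti \cite{Anz}, the product $F\cdot Du$ has therefore been replaced by the distribution
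\begin{equation}\label{eq:pairing_intro}
(F,Du)_*:=\Div(uF)-u^*\Div F,
\end{equation}
which turns out to be a measure. This pairing and its variants $(F,Du)_\lambda$ underlie the theory of normal traces, the generalized Gauss--Green formulas, and the weak formulation of equations with linear growth \cite{CF,ACM,Sil,CTZ,CP,CD,CDM}; see \cite{CDM26,Gatti} for recent developments.

Much effort has gone into recovering a pointwise meaning for \eqref{eq:pairing_intro}. Its absolutely continuous part is $F\cdot\nabla u\,\Leb{n}$, and its jump part is expressed by weak normal traces. Its Cantor part is a scalar product if $F$ is approximately continuous $|D^cu|$-almost everywhere \cite{CD}. Without this assumption, the known formulas for the density of the pairing use averages on cylinders \cite{Anz2,CCDM} or on half balls \cite{Sil,CCDM} oriented by the polar vector $\nu_u(x)$ of $Du$. They take the direction as an input and do not depend linearly on it, so they do not define a vector field. The obvious candidate, the limit of the averages of $F$ on balls, may fail to exist almost everywhere on a hyperplane, even in its normal component (Example \ref{ex:balls}).

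Our main result is that the obstruction disappears if all scales are given the same weight. Let
\begin{equation*}
A_\eps F(x):=\frac{1}{n\omega_n\log(1/\eps)}\int_{\{\eps<|y-x|<1\}}\frac{F(y)}{|y-x|^n}\,dy ,
\end{equation*}
and let $F^\sharp(x)$ be the point of least norm in the convex hull of the cluster points of $A_\eps F(x)$ as $\eps\to0$. This is a Borel field, defined at every point and equal to $F$ almost everywhere. In Theorem \ref{thm:main} we prove that, for every $F\in\DM^\infty(\Omega)$ and every $u\in BV(\Omega)$, the products $A_\eps F\cdot\nu_u$ converge $|Du|$-almost everywhere, and
\begin{equation}\label{eq:main_intro}
(F,Du)_*=F^\sharp\cdot Du
\end{equation}
whenever the left hand side is defined. All $\lambda$-pairings and normal traces are then given by pointwise formulas. For instance, if $\Div F\in L^1(\Omega)$, the divergence theorem holds in its classical form
\begin{equation*}
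\int_E\Div F\,dx=-\int_{\redb E}F^\sharp\cdot\nu_E\,d\Haus{n-1}\qquad\text{for all sets $E\Subset\Omega$ of finite perimeter,}
\end{equation*}
where $\nu_E$ is the inner normal. In the language of Cauchy fluxes \cite{Zie,Sil,CTZ}, the flux density is a linear function of the normal on every surface, and not only on almost every one. Moreover, every measure in the dual of $BV$ has an integral representation on all of $BV(\Omega)$, without the admissibility assumption of \cite{CL} (Corollary \ref{cor:dual}).

The proof rests on a strong law of large numbers (Theorem \ref{thm:lln}). The errors made by mollifying $F$ at different scales need not be small, but they are almost orthogonal with respect to $|Du|$, and so they cancel on average. The idea of treating logarithmic means of an oscillating quantity by dyadic martingales is used in \cite{LM,LN} for harmonic and H\"older functions, with respect to the Lebesgue measure. Here the measure is singular and non-doubling, and $\nu_u$ is merely measurable.

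Two other circles of ideas bear on the bare existence of a field satisfying \eqref{eq:main_intro}. Under the Continuum Hypothesis, Mokobodzki's medial limit \cite{Mey} of the mollifications of $F$ gives a universally measurable one; compare also \cite{DP} for $SBV$. Such limits cannot in general be taken in a Borel way \cite{Bla}. Also, a Lebesgue negligible set carries essentially one normal direction \cite{Alb,ACP}, and at least in the plane a Borel field could be assembled from the tangent fields of \cite{ACP} and the directional formulas above. Neither route gives a linear averaging formula, and we use neither.

Since our argument needs no rectifiability, it works in every codimension. By Wolfe's theorem \cite{Whi,Fed}, a flat cochain corresponds to a bounded form $\omega$ with bounded differential, which is again defined only almost everywhere. We show in Theorem \ref{thm:flat} that the cochain is given by integration of $\omega^\sharp$ on every flat chain of finite mass. In particular, every Lipschitz function has a Borel gradient for which the chain rule holds along all absolutely continuous curves (Corollary \ref{cor:chain}).

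One may hope that the logarithmic averaging is superfluous where the normal trace is maximal, as happens for calibrations. Leonardi and Saracco \cite{LS} proved that in the plane a maximal normal trace is a strong trace, and that the rigidity property behind their proof fails for $n\ge4$; see also \cite{CGN} for calibrations in dimensions two and three. Theorem \ref{thm:maximal} completes the picture. For $n\le3$ the strong trace exists almost everywhere. For $n\ge4$ it may fail to exist almost everywhere, but it always exists in the logarithmic sense.

We then turn to the whole dual space, for which vector fields are not enough (Remark \ref{rem:notenough}). Building on a theorem of Mauldin \cite{Mau}, Fusco and Spector \cite{FS} proved under the Continuum Hypothesis that every $\T\in BV(\Omega)^*$ can be written as
\begin{equation}\label{eq:FS}
\T(u)=\int_\Omega gu\,dx+\mathrm{K}\!\!\int_\Omega\Psi\cdot dDu\qquad\text{for all }u\in BV(\Omega),
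\end{equation}
where $g\in L^\infty(\Omega)$, $\Psi$ is a bounded function of Borel sets, and the last term is a Kolmogorov--Burkill integral. To the best of our knowledge, it was not known whether the set-theoretic assumption can be dropped from either result. We prove that it cannot: the representation \eqref{eq:FS} is independent of ZFC, for every nonempty $\Omega$ and every $n\ge1$ (Theorem \ref{thm:indep}). An undecidability result of a related kind, for the dual of $L^1$ of a Hausdorff measure, is due to De Pauw \cite{DP2}. We also show that \eqref{eq:FS} becomes a theorem of ZFC if the Riemann sums are taken along a suitable fixed cofinal net of partitions (Proposition \ref{prop:ZFC}).

Finally, \eqref{eq:main_intro} gives a literal meaning to the prescribed mean curvature measure equation of \cite{LC,CL}. If $u$ is a weak solution and $F$ is the associated field, then away from the jump set $F^\sharp$ is the Radon--Nikodym derivative of $Du$ with respect to $\sqrt{1+|Du|^2}$, also on the Cantor part (Remark \ref{rem:PMC}).

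\section{Preliminaries}

Throughout the paper $\Omega\subset\R^n$ is open and nonempty, and vector fields on $\Omega$ are extended by zero to $\R^n$. We denote by $\omega_k$ the volume of the unit ball of $\R^k$, and by $\Mm(\Omega;\R^N)$ the space of finite $\R^N$-valued Radon measures. We fix a radial function $\rho\in C^\infty_c(B_1)$ with $\rho\ge0$ and $\int\rho\,dx=1$, and we set $\rho_r(x)=r^{-n}\rho(x/r)$. For any other function $f$, we write $f_r=\rho_r*f$.

\subsection{Functions of bounded variation} We follow \cite{AFP,CL}. For $u\in BV_{\rm loc}(\Omega)$ we write $Du=\nu_u|Du|$. The approximate limits $u^-\le u^+$ are defined $\Haus{n-1}$-a.e.\ and coincide outside the rectifiable jump set $J_u$, and $|D^ju|=(u^+-u^-)\Haus{n-1}\res J_u$. For a Borel function $\lambda:\Omega\to[0,1]$ we set $u^\lambda=\lambda u^++(1-\lambda)u^-$, and $u^*=(u^++u^-)/2$. If $u\in BV(\R^n)$, then
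\begin{equation}\label{eq:moll}
\|u_r-u\|_{L^1(\R^n)}\le r|Du|(\R^n)\qquad\text{and}\qquad \lim_{r\to0}u_r=u^*\quad\Haus{n-1}\text{-a.e.},
\end{equation}
see \cite[Lemma 3.24 and Corollary 3.80]{AFP}. By the chain rule \cite[Theorem 3.99]{AFP}, the truncations $T_N(u)=\max\{-N,\min\{u,N\}\}$ satisfy
\begin{equation}\label{eq:trunc}
DT_N(u)=a_NDu,\qquad 0\le a_N\le1,\qquad a_N\to1\quad|Du|\text{-a.e.}
\end{equation}
Moreover, $|T_N(u)^*|\le|u^*|$ and $T_N(u)^*\to u^*$ hold $\Haus{n-1}$-a.e., see \cite[Section 2.1]{CL}.

If $E\subset\Omega$ has finite perimeter in $\Omega$, then $E^1$ is the set of its points of density one, $\redb E$ is its reduced boundary in $\Omega$, and $D\chi_E=\nu_E\Haus{n-1}\res\redb E$. We have $\chi_E^\lambda=\chi_{E^1}+\lambda\chi_{\redb E}$ $\Haus{n-1}$-a.e.\ in $\Omega$.

\subsection{Divergence-measure fields and $\lambda$-pairings} If $F\in\DM^\infty(\Omega)$, then $|\Div F|\ll\Haus{n-1}$ \cite{CF,Sil}. For $u\in BV_{\rm loc}(\Omega)$, the condition $u^\lambda\in L^1_{\rm loc}(\Omega;|\Div F|)$ does not depend on $\lambda$. When it holds,
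\[
(F,Du)_\lambda:=\Div(uF)-u^\lambda\Div F
\]
is a Radon measure, and $|(F,Du)_\lambda|\le\|F\|_{L^\infty}|Du|$; see \cite{CDM} or \cite[Theorem 2.6 and Proposition 2.7]{CL}. The interior and exterior normal traces of $F$ on $\redb E$ are the bounded functions determined by
\begin{equation}\label{eq:traces}
\begin{split}
(F,D\chi_E)_0&=\Tr^i(F,\redb E)\,\Haus{n-1}\res\redb E,\\
(F,D\chi_E)_1&=\Tr^e(F,\redb E)\,\Haus{n-1}\res\redb E .
\end{split}
\end{equation}
In particular $\chi_EF\in\DM^\infty(\Omega)$, with
\begin{equation}\label{eq:product}
\Div(\chi_EF)=\chi_{E^1}\Div F+\Tr^i(F,\redb E)\,\Haus{n-1}\res\redb E .
\end{equation}
We also set
\[
\Theta_F(x):=\lim_{r\to0}\frac{\Div F(B_r(x))}{\omega_{n-1}r^{n-1}}
\]
where the limit exists and is finite, and $\Theta_F(x)=0$ elsewhere. Differentiating $\Div F$ with respect to the area measure of a $C^1$ hypersurface, and using $|\Div F|\ll\Haus{n-1}$, we see that
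\begin{equation}\label{eq:Theta}
\Div F\res\Sigma=\Theta_F\,\Haus{n-1}\res\Sigma
\end{equation}
for every countably $\Haus{n-1}$-rectifiable Borel set $\Sigma\subset\Omega$.

\subsection{Dyadic martingales}\label{sec:mart} Given $a\in[0,1)^n$ and an integer $j\ge0$, let $\mathcal D_j$ be the family of the cubes $a+2^{-j}(z+[0,1)^n)$, $z\in\Z^n$, and let $Q_j(x)$ be the one containing $x$. Given a finite nonnegative measure $m$ on $\R^n$, let $\E_jg(x)$ be the $m$-average of $g$ on $Q_j(x)$. The operators $\E_j$ are an increasing sequence of orthogonal projections in $L^2(m)$. We shall use two consequences of the convergence theorem for martingales and nonnegative supermartingales \cite[Chapter 4]{Dur}:
\begin{enumerate}[(i)]
\item $\E_jg\to g$ $m$-a.e.\ for every $g\in L^1(m)$;
\item for every finite nonnegative measure $\eta$, the quotients $\eta(Q_j(x))/m(Q_j(x))$ converge $m$-a.e.\ to a function whose $m$-integral is at most $\eta(\R^n)$.
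\end{enumerate}

\subsection{The Kolmogorov--Burkill integral} The finite Borel partitions $P$ of $\Omega$ form a set directed by refinement. If $\Psi$ is a bounded $\R^n$-valued function defined on the Borel subsets of $\Omega$ and $\mu\in\Mm(\Omega;\R^n)$, one sets
\[
\mathrm{K}\!\!\int_\Omega\Psi\cdot d\mu:=\lim_P\sum_{B\in P}\Psi(B)\cdot\mu(B)
\]
whenever the limit of this net exists. No additivity is required of $\Psi$.

\section{Logarithmic averages}

The goal of this section is Theorem \ref{thm:lln}, which turns a quantitative weak convergence into a pointwise formula. No differential structure is involved at this stage.

\begin{definition}
Let $F\in L^\infty(\R^n;\R^N)$. For $\eps\in(0,1)$ and $x\in\R^n$ we set
\[
A_\eps F(x):=\frac{1}{n\omega_n\log(1/\eps)}\int_{\{\eps<|y-x|<1\}}\frac{F(y)}{|y-x|^n}\,dy .
\]
We denote by $K_F(x)$ the convex hull of the set of cluster points of $A_\eps F(x)$ as $\eps\to0$. The \emph{logarithmic representative} $F^\sharp(x)$ is the point of least norm of the compact convex set $K_F(x)$.
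\end{definition}

\begin{lemma}\label{lem:basic}
Let $F\in L^\infty(\R^n;\R^N)$. Then the following hold:
\begin{enumerate}
\item there is $C=C(n,\rho)$ such that, for all $x$ and $\eps$,
\[
\left|A_\eps F(x)-\frac1{\log(1/\eps)}\int_\eps^1F_r(x)\,\frac{dr}r\right|\le\frac{C\|F\|_{L^\infty}}{\log(1/\eps)},
\]
and the same is true with the mean of $F$ on $B_r(x)$ in place of $F_r(x)$;
\item $F^\sharp$ is a Borel map, $|F^\sharp|\le\|F\|_{L^\infty}$ everywhere, and $F^\sharp$ coincides with the approximate limit of $F$ at every Lebesgue point;
\item if $\xi\in\R^N$ and $A_\eps F(x)\cdot\xi$ converges as $\eps\to0$, then its limit is $F^\sharp(x)\cdot\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\rho(z)=\varrho(|z|)$, so that $n\omega_n\int_0^1\varrho(t)t^{n-1}dt=1$ and
\[
\int_\eps^1\rho_r(z)\,\frac{dr}{r}=|z|^{-n}\int_{|z|}^{|z|/\eps}\varrho(t)t^{n-1}\,dt .
\]
This kernel vanishes for $|z|>1$. It differs from $(n\omega_n|z|^n)^{-1}$ by at most $\|\varrho\|_{L^\infty}$ for $\eps<|z|<1$, and it is at most $\|\varrho\|_{L^\infty}\eps^{-n}$ for $|z|<\eps$. This proves (1), also for $\varrho=\omega_n^{-1}\chi_{(0,1)}$.

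The support function of $K_F(x)$ is $\xi\mapsto\limsup_{\eps\to0}A_\eps F(x)\cdot\xi$. It is Borel in $x$, because $A_\eps F(x)$ is continuous in $(\eps,x)$. Hence $K_F$ is a Borel map into the space of nonempty compact convex sets with the Hausdorff distance, on which the point of least norm is continuous. The bound in (2) holds because $A_\eps$ is an average, and the last assertion of (2) follows from (1). Under the assumption of (3), the function $z\mapsto z\cdot\xi$ is constant on $K_F(x)$ and equal to the limit.
\end{proof}

\begin{theorem}\label{thm:lln}
Let $F\in L^\infty(\R^n;\R^N)$, let $\mu=\sigma|\mu|\in\Mm(\R^n;\R^N)$ and let $\pi\in\Mm(\R^n)$. Assume that there exist $\Lambda,r_0>0$ and finite nonnegative measures $\eta_r$, $0<r\le r_0$, such that $\eta_s\le\eta_r$ for $s\le r$, $\eta_r(\R^n)\to0$ as $r\to0$, and
\begin{equation}\label{eq:hyp}
\left|\int\varphi\,F_r\cdot d\mu-\int\varphi\,d\pi\right|\le\Lambda r\|\nabla\varphi\|_{L^\infty}+\int|\varphi|\,d\eta_r
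\end{equation}
for all $\varphi\in C^\infty_c(\R^n)$ and $r\le r_0$. Then $A_\eps F\cdot\sigma\to F^\sharp\cdot\sigma$ $|\mu|$-a.e.\ as $\eps\to0$, and
\[
\pi=F^\sharp\cdot\mu .
\]
\end{theorem}

\begin{proof}
We may assume $\|F\|_{L^\infty}\le1$. We set $m=|\mu|$, and we denote by $C$ constants depending only on $n$ and $\rho$. Letting $r\to0$ in \eqref{eq:hyp} we get $|\int\varphi\,d\pi|\le\int|\varphi|\,dm$, so that $\pi=\theta m$ with $|\theta|\le1$. We fix an integer $k_0\ge1$ with $2^{-k_0}\le r_0$, and for integers $k\ge k_0$ we define
\[
G_k:=\int_k^{k+1}F_{2^{-t}}\,dt,\qquad g_k:=G_k\cdot\sigma-\theta,\qquad \eta^k:=\eta_{2^{-k}} .
\]
Then $|G_k|\le1$, $|\nabla G_k|\le C2^k$ and $|g_k|\le2$, and \eqref{eq:hyp} gives
\begin{equation}\label{eq:hypk}
\left|\int\varphi\,g_k\,dm\right|\le\Lambda2^{-k}\|\nabla\varphi\|_{L^\infty}+\int|\varphi|\,d\eta^k .
\end{equation}
It is enough to prove that
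\begin{equation}\label{eq:cesaro}
\lim_{K\to\infty}\frac1K\sum_{k=k_0}^Kg_k=0\qquad m\text{-a.e.}
\end{equation}
Indeed, by Lemma \ref{lem:basic}(1) and the change of variable $r=2^{-t}$, \eqref{eq:cesaro} implies that $A_\eps F\cdot\sigma\to\theta$ $m$-a.e. Then $\theta=F^\sharp\cdot\sigma$ by Lemma \ref{lem:basic}(3).

We set $k^\pm:=k\pm\lceil\sqrt k\,\rceil\ge0$ and, with the notation of Section \ref{sec:mart}, we split
\begin{equation}\label{eq:split}
g_k=\E_{k^-}g_k+(g_k-\E_{k^+}g_k)+h_k,\qquad h_k:=(\E_{k^+}-\E_{k^-})g_k .
\end{equation}
We shall see that, for a suitable grid, the first two terms tend to zero almost everywhere, while the third one does so in the Ces\`aro sense.
\medskip

\textit{Step one: choice of the grid.}

Let $Z_k$ be the set of points whose distance from the union of the boundaries of the cubes of $\mathcal D_{k^-}$ is less than $k^{-2}2^{-k^-}$. For fixed $x$, the set of the shifts $a\in[0,1)^n$ for which $x\in Z_k$ has measure at most $2nk^{-2}$. By Fubini's theorem we can fix $a$ so that
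\begin{equation}\label{eq:thin}
\sum_km(Z_k)<+\infty .
\end{equation}
Given $k$ and $Q\in\mathcal D_{k^-}$, we choose a smooth function $\varphi_Q$ with compact support in the interior of $Q$, such that $0\le\varphi_Q\le1$, $\varphi_Q=1$ on $Q\setminus Z_k$ and $|\nabla\varphi_Q|\le Ck^22^{k^-}$.
\medskip

\textit{Step two: the coarse scales.}

Let $\mathcal F\subset\mathcal D_{k^-}$ be finite. We test \eqref{eq:hypk} with $\varphi=\sum_{Q\in\mathcal F}\pm\varphi_Q$, where the sign is that of $\int\varphi_Qg_k\,dm$. The supports are disjoint, so we obtain
\[
\sum_{Q\in\mathcal F}\left(\left|\int_Qg_k\,dm\right|-\eta^k(Q)\right)\le2m(Z_k)+C\Lambda k^22^{-\sqrt k}.
\]
Taking the supremum over $\mathcal F$ yields
\[
\int\left(|\E_{k^-}g_k(x)|-\frac{\eta^k(Q_{k^-}(x))}{m(Q_{k^-}(x))}\right)^+dm(x)\le2m(Z_k)+C\Lambda k^22^{-\sqrt k}.
\]
The right hand side is summable in $k$ by \eqref{eq:thin}, hence the integrand tends to zero $m$-a.e. We now fix $l\ge k_0$. Since $\eta^k\le\eta^l$ for $k\ge l$ and $k^-\to\infty$, we get
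\[
\limsup_{k\to\infty}|\E_{k^-}g_k(x)|\le\lim_{j\to\infty}\frac{\eta^l(Q_j(x))}{m(Q_j(x))}\qquad\text{for $m$-a.e. }x .
\]
By (ii), the $m$-integral of the left hand side is at most $\eta^l(\R^n)$. Letting $l\to\infty$, we conclude that $\E_{k^-}g_k\to0$ $m$-a.e.
\medskip

\textit{Step three: the fine scales.}

The oscillation of $G_k$ on a cube of $\mathcal D_{k^+}$ is at most $C2^{-\sqrt k}$. Therefore
\[
|g_k-\E_{k^+}g_k|\le C2^{-\sqrt k}+|\sigma-\E_{k^+}\sigma|+|\theta-\E_{k^+}\theta| ,
\]
and the right hand side tends to zero $m$-a.e.\ by (i).
\medskip

\textit{Step four: the intermediate scales.}

We have $|h_k|\le4$. Moreover, $h_k$ and $h_l$ are orthogonal in $L^2(m)$ if $k^+\le l^-$, and for $k,l\le K$ this is the case as soon as $l-k\ge2\lceil\sqrt K\,\rceil$. Hence the means $H_K:=K^{-1}\sum_{k=k_0}^Kh_k$ satisfy
\[
\int H_K^2\,dm\le CK^{-1/2}m(\R^n).
\]
It follows that $\sum_i\int H_{i^4}^2\,dm<+\infty$, so that $H_{i^4}\to0$ $m$-a.e. If $i^4\le K<(i+1)^4$, then
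\[
|H_K|\le|H_{i^4}|+4\,\frac{(i+1)^4-i^4}{i^4},
\]
and thus $H_K\to0$ $m$-a.e. Together with \eqref{eq:split} and the two previous steps, this proves \eqref{eq:cesaro}.
\end{proof}

\begin{remark}
The factor $r\|\nabla\varphi\|_{L^\infty}$ in \eqref{eq:hyp} is essential to the argument: it is what makes the window $[k^-,k^+]$ short compared with $k$. On the other hand, no rate is required of $\eta_r$, and this will allow $\Div F$ to be an arbitrary measure.
\end{remark}

\section{Pairings, normal traces and flat cochains}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $F\in\DM^\infty(\Omega)$. Then for every $u\in BV_{\rm loc}(\Omega)$ we have
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}A_\eps F(x)\cdot\nu_u(x)=F^\sharp(x)\cdot\nu_u(x)\qquad\text{for $|Du|$-a.e. }x\in\Omega .
\end{equation}
If in addition $u^*\in L^1_{\rm loc}(\Omega;|\Div F|)$, then
\begin{equation}\label{eq:main}
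(F,Du)_*=F^\sharp\cdot Du\quad\text{on }\Omega,
\end{equation}
and, for every Borel function $\lambda:\Omega\to[0,1]$,
\begin{equation}\label{eq:lambda}
(F,Du)_\lambda=F^\sharp\cdot Du+\Big(\frac12-\lambda\Big)\Theta_F\,|D^ju|\quad\text{on }\Omega .
\end{equation}
\end{theorem}

\begin{proof}
We first assume that $u$ is bounded and has compact support in $\Omega$, and we check \eqref{eq:hyp} for $\mu=Du$ and $\pi=(F,Du)_*$. Let $0<r_0<{\rm dist}({\rm supp}\,u,\R^n\setminus\Omega)$, $r\le r_0$ and $\varphi\in C^\infty_c(\R^n)$. Since $\rho$ is even,
\begin{align*}
&\left|\int\varphi\,F_r\cdot dDu-\int\varphi\,F\cdot\nabla u_r\,dy\right|\\
&\qquad=\left|\iint\rho_r(x-y)\big(\varphi(x)-\varphi(y)\big)F(y)\,dy\cdot dDu(x)\right|
\le r\|\nabla\varphi\|_{L^\infty}\|F\|_{L^\infty}|Du|(\Omega).
\end{align*}
As $\varphi u_r\in C_c^\infty(\Omega)$, an integration by parts and the definition of the pairing give
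\[
\int\varphi\,F\cdot\nabla u_r\,dy-\int\varphi\,d\pi=-\int(u_r-u)F\cdot\nabla\varphi\,dy-\int_\Omega\varphi\,(u_r-u^*)\,d\Div F .
\]
By the first part of \eqref{eq:moll}, we obtain \eqref{eq:hyp} with
\[
\Lambda=2\|F\|_{L^\infty}|Du|(\Omega),\qquad\eta_r=\Big(\sup_{0<s\le r}|u_s-u^*|\Big)\,|\Div F|\res\Omega .
\]
The supremum is at most $2\|u\|_{L^\infty}$. It tends to zero $|\Div F|$-a.e.\ as $r\to0$, by the second part of \eqref{eq:moll} and $|\Div F|\ll\Haus{n-1}$. Hence $\eta_r(\R^n)\to0$, and Theorem \ref{thm:lln} gives \eqref{eq:conv} and \eqref{eq:main}.

Both statements are local, so that multiplication by cut-off functions extends them to all bounded $u\in BV_{\rm loc}(\Omega)$. For general $u$ we apply them to $T_N(u)$. By \eqref{eq:trunc}, the convergence \eqref{eq:conv} holds $|Du|$-a.e.\ on each set $\{a_N>0\}$, hence $|Du|$-a.e. If $u^*\in L^1_{\rm loc}(\Omega;|\Div F|)$, then by dominated convergence we can pass to the limit, in the sense of distributions, in
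\[
\Div(T_N(u)F)-T_N(u)^*\Div F=a_N\,F^\sharp\cdot Du ,
\]
and this proves \eqref{eq:main}. Finally, $u^*-u^\lambda=(\frac12-\lambda)(u^+-u^-)$, and $(u^+-u^-)\Div F=\Theta_F|D^ju|$ by \eqref{eq:Theta} with $\Sigma=J_u$. This gives \eqref{eq:lambda}.
\end{proof}

\begin{remark}
The tangential components of $A_\eps F$ need not converge, as one sees from the fields $F(x)=f(x_n)e_1$, $n\ge2$, with $f$ bounded and oscillating very slowly at the origin. Accordingly, the map $F\mapsto F^\sharp(x)$ need not be linear at a given point. By \eqref{eq:conv}, the choice of a point in $K_F(x)$ has no effect on any of the measures $F^\sharp\cdot Du$.
\end{remark}

\begin{corollary}\label{cor:traces}
Let $F\in\DM^\infty(\Omega)$ and let $E\subset\Omega$ have finite perimeter in $\Omega$. Then, $\Haus{n-1}$-a.e.\ on $\redb E$,
\begin{equation}\label{eq:tr}
\Tr^i(F,\redb E)=F^\sharp\cdot\nu_E+\tfrac12\Theta_F,\qquad\Tr^e(F,\redb E)=F^\sharp\cdot\nu_E-\tfrac12\Theta_F,
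\end{equation}
and
\begin{equation}\label{eq:onesided}
\Tr^i(F,\redb E)=2\lim_{\eps\to0}A_\eps(\chi_EF)\cdot\nu_E .
\end{equation}
If $E\Subset\Omega$, then
\begin{equation}\label{eq:GG}
\Div F(E^1)+\frac12\Div F(\redb E)=-\int_{\redb E}F^\sharp\cdot\nu_E\,d\Haus{n-1}.
\end{equation}
\end{corollary}

\begin{proof}
Formula \eqref{eq:tr} follows from \eqref{eq:traces} and \eqref{eq:lambda}. By \eqref{eq:product},
\[
(\chi_EF,D\chi_E)_*=(1-\chi_E^*)\Div(\chi_EF)=\tfrac12\Tr^i(F,\redb E)\,\Haus{n-1}\res\redb E,
\]
so that \eqref{eq:onesided} is Theorem \ref{thm:main} for the field $\chi_EF$. If $E\Subset\Omega$, then $\Div(\chi_EF)(\Omega)=0$, and \eqref{eq:GG} follows from \eqref{eq:main} with $u=\chi_E$.
\end{proof}

Following \cite{CL}, we write $\mu\in\mathcal{PB}_L(\Omega)$ if $\mu\in\Mm(\Omega)$ and $|\mu(E^1\cap\Omega)|\le L\,P(E)$ for all measurable $E\subset\Omega$, where $P(E)$ is the perimeter in $\R^n$. For such a measure the integral $\int_\Omega u^*\,d\mu$ may be meaningless when $u\in BV(\Omega)$ is unbounded \cite[Remark 4.12]{CL}. The next result provides an integral formula which is always valid.

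\begin{corollary}\label{cor:dual}
Let $\Omega$ be a bounded open set with Lipschitz boundary and let $\mu\in\mathcal{PB}_L(\Omega)$. Then there exists $F\in\DM^\infty(\Omega)$ with $\Div F=\mu$ and $\|F\|_{L^\infty}\le L$. For any such $F$, the unique continuous extension of $\T_\mu$ to $BV(\Omega)$ is
\[
\T_\mu(u)=-\int_\Omega F^\sharp\cdot dDu-2\int_{\partial\Omega}\Tr_{\partial\Omega}(u)\,F^\sharp\cdot\nu_\Omega\,d\Haus{n-1},
\]
where $\Tr_{\partial\Omega}(u)$ is the trace of $u$ and $\nu_\Omega$ is the inner normal.
\end{corollary}

\begin{proof}
By \cite[Proposition 4.19]{CL}, we have $|\int\varphi\,d\mu|\le L\|\nabla\varphi\|_{L^1}$ for all $\varphi\in C^\infty_c(\Omega)$, and the Hahn--Banach theorem provides $F$. Its extension by zero belongs to $\DM^\infty(\R^n)$, and for bounded $u\in BV(\Omega)$
\[
\int_\Omega u^*\,d\mu=-(F,Du)_*(\Omega)-\int_{\partial\Omega}\Tr_{\partial\Omega}(u)\,\Tr^i(F,\partial\Omega)\,d\Haus{n-1},
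\]
see \cite{CP} and \cite[Theorems 2.9 and 2.11]{CL}. Formula \eqref{eq:onesided}, applied in $\R^n$ with $E=\Omega$, gives $\Tr^i(F,\partial\Omega)=2F^\sharp\cdot\nu_\Omega$. Together with \eqref{eq:main}, this proves the claimed identity for bounded $u$. Its right hand side is continuous on $BV(\Omega)$, and bounded functions are dense in norm by \eqref{eq:trunc}.
\end{proof}

\begin{remark}\label{rem:PMC}
In \cite[Definition 1.1]{CL}, a weak solution $u$ of the prescribed mean curvature measure equation comes with a field $F$ such that $|F|\le1$, $\Div F=\mu$ and
\[
(F,Du)_\lambda=\sqrt{1+|Du|^2}-\sqrt{1-|F|^2}\,\Leb{n}.
\]
We insert \eqref{eq:lambda}, separate the absolutely continuous, Cantor and jump parts, and use the equality case in the Cauchy--Schwarz inequality. Since $|F^\sharp|\le1$, the identity is equivalent to the three pointwise conditions
\begin{gather*}
F^\sharp=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\quad\Leb{n}\text{-a.e.},\qquad F^\sharp=\nu_u\quad|D^cu|\text{-a.e.},\\
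F^\sharp\cdot\nu_u+\big(\tfrac12-\lambda\big)\Theta_F=1\quad\Haus{n-1}\text{-a.e. on }J_u .
\end{gather*}
\end{remark}

We now pass to arbitrary codimension, with the terminology of \cite[Section 4.1]{Fed}. A \emph{flat $k$-form} is a form $\omega\in L^\infty(\R^n;\Lambda^k\R^n)$ whose distributional differential is bounded. By Wolfe's theorem (\cite[Chapter IX]{Whi}, \cite[4.1.19]{Fed}), the flat cochains are exactly the functionals
\[
X_\omega(S)=\lim_{r\to0}S(\omega_r)
\]
on flat $k$-chains $S$, where $\omega$ is a flat $k$-form. We regard a current $S$ of finite mass as a $\Lambda_k\R^n$-valued measure $\vec S\,\|S\|$.

\begin{theorem}\label{thm:flat}
Let $1\le k\le n$ and let $\omega$ be a flat $k$-form on $\R^n$. Then
\[
X_\omega(S)=\int\langle\omega^\sharp,\vec S\,\rangle\,d\|S\|\qquad\text{for every flat $k$-chain $S$ of finite mass.}
\]
\end{theorem}

\begin{proof}
Both sides are continuous with respect to the mass, and every flat chain of finite mass is a limit in mass of normal currents with compact support \cite[4.1.17]{Fed}. Hence we may assume that $S$ is such a current. By Cartan's formula,
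\[
\partial_r\omega_r=-d\left(\int\rho(z)\,\iota_z\omega(\cdot-rz)\,dz\right)-\int\rho(z)\,\iota_z(d\omega)(\cdot-rz)\,dz ,
\]
where $\iota_z$ is the contraction with the vector $z$. Thus, for $0<s<r$, we can write $\omega_r-\omega_s=d\alpha+\beta$ with smooth forms satisfying $|\alpha|+|\beta|\le Cr$, where $C$ depends only on $n$ and $\omega$. For $\varphi\in C^\infty_c(\R^n)$ we get
\begin{align*}
|S(\varphi\omega_r)-S(\varphi\omega_s)|&=|\partial S(\varphi\alpha)-S(d\varphi\wedge\alpha)+S(\varphi\beta)|\\
&\le Cr\|\nabla\varphi\|_{L^\infty}\|S\|(\R^n)+Cr\int|\varphi|\,d(\|S\|+\|\partial S\|).
\end{align*}
Therefore the measures $\langle\omega_s,\vec S\,\rangle\|S\|$, which are dominated by a multiple of $\|S\|$, converge weakly as $s\to0$ to a measure $\pi$ with $\pi(\R^n)=X_\omega(S)$. Moreover, \eqref{eq:hyp} holds with $\eta_r=Cr(\|S\|+\|\partial S\|)$. The conclusion follows from Theorem \ref{thm:lln}.
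\end{proof}

\begin{corollary}\label{cor:chain}
Let $f:\R^m\to\R$ be Lipschitz and let $g=(\nabla f)^\sharp$. Then $(f\circ\gamma)'=g(\gamma)\cdot\gamma'$ almost everywhere, for every absolutely continuous curve $\gamma$ in $\R^m$. Consequently, $\partial_i(f\circ v)=g(v)\cdot\partial_iv$ almost everywhere, for every $v\in W^{1,1}_{\rm loc}(\Omega;\R^m)$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:flat} to $\omega=df$ and to the normal current of integration along $\gamma|_{[s,t]}$. This gives $f(\gamma(t))-f(\gamma(s))=\int_s^tg(\gamma)\cdot\gamma'\,d\tau$ for all $s<t$. The second statement follows, since $v$ has a representative which is locally absolutely continuous on almost every line parallel to the $i$-th axis.
\end{proof}

We point out that the chain rules of \cite{ADM,AM} use the differential of $f$ along a subspace which depends on $v$, or on the underlying measure, while here $g$ depends only on $f$.

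\section{Maximal normal traces}

In this section we show that logarithmic averages cannot be replaced by ordinary ones. It is well known that weak normal traces need not be strong, see for instance \cite{ACM}. We begin with a simple example of this type.

\begin{example}\label{ex:balls}
Let $N_j=2^{j^2}$, let $\chi\in C^\infty_c((1/2,1))$ be nonnegative and not identically zero, and consider the Lipschitz function
\[
\psi(x_1,x_2)=\sum_{j\ge1}N_j^{-1}\chi(N_jx_2)\sin(N_jx_1).
\]
The field $F=(-\partial_2\psi,\partial_1\psi)$ is bounded and divergence free in $\R^2$. As $j\to\infty$, the mean of $F\cdot e_2$ on the ball of center $(x_1,0)$ and radius $1/N_j$ is $c\cos(N_jx_1)+o(1)$ with $c>0$, while on the ball of radius $1/(2N_j)$ it is $o(1)$. For every bounded measurable $I\subset\R$ we have $\int_I\cos^2(N_jt)\,dt\to\Leb{1}(I)/2$. Hence the means of $F\cdot e_2$ on balls have no limit at almost every point of the line $\{x_2=0\}$.
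\end{example}

The situation is more rigid where the trace is as large as possible.

\begin{theorem}\label{thm:maximal}
Let $n\ge2$, let $F\in\DM^\infty(\Omega)$ satisfy $\|F\|_{L^\infty}\le1$, and let $E\subset\Omega$ have finite perimeter in $\Omega$. We set $\Sigma=\{x\in\redb E:\Tr^i(F,\redb E)(x)=1\}$ and
\[
e(x,r):=\frac1{r^n}\int_{E\cap B_r(x)}|F(y)-\nu_E(x)|^2\,dy .
\]
Then the following hold:
\begin{enumerate}
\item $\displaystyle\lim_{\eps\to0}\frac1{\log(1/\eps)}\int_\eps^1e(x,r)\,\frac{dr}r=0$ for $\Haus{n-1}$-a.e.\ $x\in\Sigma$;
\item if $n\le3$, then $\displaystyle\lim_{r\to0}e(x,r)=0$ for $\Haus{n-1}$-a.e.\ $x\in\Sigma$;
\item if $n\ge4$, $\Omega=(-1,1)^n$ and $E=\Omega\cap\{x_n>0\}$, then $F$ can be chosen so that $\Sigma=\redb E$ and $\displaystyle\limsup_{r\to0}e(x,r)>0$ for $\Haus{n-1}$-a.e.\ $x\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $x\in\Sigma$, we write $\nu=\nu_E(x)$ and $\eta=\chi_E(\nu-F)$. Since $|F|\le1$,
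\begin{equation}\label{eq:convex}
|\eta|^2\le2\,\eta\cdot\nu .
\end{equation}
The set $E$ has density $\frac12$ at $x$. By Lemma \ref{lem:basic}(1) and \eqref{eq:onesided}, for $\Haus{n-1}$-a.e.\ $x\in\Sigma$ we get
\[
A_\eps\eta(x)\cdot\nu=A_\eps\chi_E(x)-A_\eps(\chi_EF)(x)\cdot\nu\to\tfrac12-\tfrac12=0 .
\]
Point (1) follows from \eqref{eq:convex} and another application of Lemma \ref{lem:basic}(1).

For point (2) we follow the blow-up scheme of \cite{LS,CGN}. By \eqref{eq:product},
\[
\Div\eta=\big(\nu\cdot\nu_E-\Tr^i(F,\redb E)\big)\Haus{n-1}\res\redb E-\chi_{E^1}\Div F\quad\text{on }\Omega .
\]
Almost every $x\in\Sigma$ is a Lebesgue point of $\nu_E$ and of the trace with respect to $\Haus{n-1}\res\redb E$. Moreover, the measure $\chi_{E^1}|\Div F|$ does not charge $\redb E$, so that its $(n-1)$-dimensional density vanishes at almost every $x\in\Sigma$ \cite[Theorem 2.56]{AFP}. At a point with these properties, $|\Div\eta|(B_r(x))=o(r^{n-1})$.

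We use coordinates $(y,t)\in\R^{n-1}\times\R$ in which $\nu=e_n$. Let $w=(w',w_n)$ be a weak-$*$ limit in $L^\infty$ of the rescaled fields $\eta(x+r\,\cdot)$ along a sequence $r\to0$. Then $\Div w=0$ in $\R^n$ and $w=0$ on $\{t<0\}$. Also $|w|^2\le2w_n$, because the constraint \eqref{eq:convex} is convex. Given $\tau>0$ and $\zeta\in C^\infty_c(\R^{n-1})$, we test the equation with $(\tau-t)^+\zeta(y)^2$, cut off in $\{t<0\}$, and find
\begin{align*}
I:=\int_{\{0<t<\tau\}}|w|^2\zeta^2&\le2\int_{\{0<t<\tau\}}w_n\zeta^2=4\int_{\{0<t<\tau\}}(\tau-t)\,\zeta\,w'\cdot\nabla\zeta\\
&\le4\tau^{3/2}I^{1/2}\|\nabla\zeta\|_{L^2(\R^{n-1})}.
\end{align*}
If $n-1\le2$, we can take $\zeta=1$ on any given ball with $\|\nabla\zeta\|_{L^2}$ arbitrarily small. Thus $w=0$, so that $\eta(x+r\,\cdot)$ converges weakly-$*$ to zero. Then \eqref{eq:convex} gives $e(x,r)\to0$.

To prove (3) we exploit the failure of the above rigidity for $n\ge4$, which was discovered in \cite{LS}, and we make it occur at infinitely many scales around almost every point. Let $d=n-1\ge3$. For $k\ge1$ and $y\in\R^d$ we set
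\[
R_k=k^{1/d},\qquad\delta_k=d(1+R_k)^{-d},\qquad w_k(y)=\big((1+|y|)^{-d}-(1+R_k)^{-d}\big)^+\,y .
\]
The Lipschitz field $w_k$ vanishes outside $B_{R_k}$. Inside this ball,
\begin{equation}\label{eq:blob}
\Div w_k+\delta_k=d(1+|y|)^{-d-1}\ge(1+|y|)^{2-2d}\ge|w_k|^2,
\end{equation}
because $d\ge3$. Given a vector $b_k\in\R^d$, to be chosen later, let $\Gamma_k=b_k+2R_k\Z^d$ and $W_k=\sum_{z\in\Gamma_k}w_k(\cdot-z)$. The supports do not overlap, so that
\[
|W_k|^2\le\Div W_k+\delta_k\le d\qquad\text{a.e. in }\R^d .
\]
Let $a(s)=\sin^2(\pi s)$ and $c=1/(40d)$. We define a field $\eta=(\eta',\eta_n)$ by $\eta=0$ for $x_n\le0$ and
\[
\eta(x)=c\,\big(-a'(s)W_k(y),\ a(s)\Div W_k(y)+\delta_k\big),\qquad(y,s)=2^kx,
\]
for $2^{-k}<x_n\le2^{1-k}$. Then $c\,a|W_k|^2\le\eta_n\le cd\le1$. Since $(a')^2\le4\pi^2a$, we also have $|\eta'|^2\le4\pi^2c\,\eta_n\le\eta_n$. Hence $|\eta|^2\le2\eta_n$, which means that $F:=e_n-\eta$ satisfies $|F|\le1$ in $\Omega$.

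Let $\delta(t)=\delta_k$ for $2^{-k}<t\le2^{1-k}$, and $\delta(t)=0$ for $t\le0$. In each strip the field $\eta-c\,\delta(x_n)e_n$ is divergence free, and its normal component vanishes on the boundary of the strip. Being bounded, it is divergence free in $\Omega$. The function $\delta$ is nondecreasing, bounded and continuous at $0$. Therefore $F\in\DM^\infty(\Omega)$, and $\Div F$ is concentrated on $E$. From $\chi_EF=\chi_Ee_n-\eta$ and \eqref{eq:product} we get $\Tr^i(F,\redb E)=1$.

We now take the vectors $b_k$ independent and uniformly distributed in $[0,2R_k)^d$. For fixed $x'\in\R^d$, the events $\{{\rm dist}(2^kx',\Gamma_k)<1\}$ are independent and have probability $\omega_d2^{-d}/k$. By the Borel--Cantelli lemma and Fubini's theorem, we can fix $(b_k)$ so that, for almost every $x'$, infinitely many of these events occur. If $z\in\Gamma_k$ and $|2^kx'-z|<1$, then the cylinder $2^{-k}(B_1(z)\times(1,2))$ is contained in the ball of center $(x',0)$ and radius $3\cdot2^{-k}$. On this cylinder $\eta_n\ge cd\,2^{-d-1}a(s)$, by \eqref{eq:blob}. Thus $e((x',0),3\cdot2^{-k})$ is bounded below by a positive constant for infinitely many $k$.
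\end{proof}

By (1), the only possible approximate limit of $F$ from inside $E$ is $\nu_E$. Hence the field in (3) has no such limit at almost every point of $\Sigma$.

\section{Integral representation of the whole dual}

\begin{remark}\label{rem:notenough}
Not every element of $BV(\Omega)^*$ is of the form $\T(u)=\int gu\,dx+\int G\cdot dDu$ with $g$ and $G$ bounded and Borel. Indeed, by Fubini's theorem such a functional satisfies $\T(u_r)=\int\rho_r(z)\T(u(\cdot-z))\,dz$ for $u$ with compact support and small $r$. This fails for $\T(u)=\int\Phi\cdot dD^ju$, if $u$ is the characteristic function of a ball and $\Phi\in C_c(\Omega;\R^n)$ is such that $\T(u)\neq0$.
\end{remark}

This explains the use of set functions in \eqref{eq:FS}. That representation holds under the Continuum Hypothesis \cite{FS}, so the following result shows that it is independent of ZFC.

\begin{theorem}\label{thm:indep}
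If ZFC is consistent, then so is ZFC together with the following statement: for every $n\ge1$ and every nonempty open set $\Omega\subset\R^n$, there exists $\T\in BV(\Omega)^*$ which is not of the form \eqref{eq:FS} for any $g\in L^\infty(\Omega)$ and any bounded set function $\Psi$.
\end{theorem}

The idea is to find $\aleph_2$ functions whose gradients have mutually singular Cantor parts, but are all inner regular with respect to one family of $\aleph_1$ sets. The set theory is confined to the next lemma. It collects standard properties of the countable support product of Silver forcing, and we include the short proof. For the general facts on forcing we refer to \cite{Jech}.

\begin{lemma}\label{lem:forcing}
Every model $V$ of ZFC and the Generalized Continuum Hypothesis has a generic extension with the same cardinals, in which $2^{\aleph_1}=\aleph_2$ and there is a set $X\subset\{0,1\}^\N$ of cardinality $\aleph_2$ such that:
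\begin{enumerate}[(a)]
\item any two elements of $X$ differ in infinitely many places;
\item for every $\xi\in X$ and every increasing $f:\N\to\N$ in $V$, there is $z\in\{0,1\}^\N\cap V$ which differs from $\xi$ in at most $j$ of the first $f(j)$ places, for all $j$.
\end{enumerate}
In addition, the extension has the following property:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item for every sequence $(c_j)_{j\ge0}$ of elements of $V$, there is a sequence $(\mathcal S_j)_{j\ge0}\in V$ of sets such that $c_j\in\mathcal S_j$ and $\#\mathcal S_j\le2^j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\aleph_2$. The conditions are the functions $p$ with values in $\{0,1\}$, whose domain is a countable subset of $\kappa\times\N$ omitting infinitely many points of each column $\{\alpha\}\times\N$. They are ordered by extension. The columns $\xi_\alpha$ of the generic function form the set $X$.

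Given $\alpha\ne\beta$, every condition has a finite extension which forces $\xi_\alpha(i)\ne\xi_\beta(i)$ for some $i$ as large as we wish. This gives (a). Given $p$, $\alpha$ and $f$, we choose points $(\alpha,i_l)$, $l\ge1$, outside the domain of $p$, with $i_l$ increasing and $i_l\ge f(l)$. We extend $p$ by zero at all the other free points of that column. The new condition forces (b), where $z$ is its $\alpha$-th column completed by zeros.

To prove (c), let $p_0$ be a condition and let $\dot c$ be a name for a sequence of elements of $V$. We construct conditions $p_0\subset p_1\subset\dots$ and sets $\emptyset=I_0\subset I_1\subset\dots$, where $I_j$ has $j$ elements and is disjoint from the domain of $p_j$. At step $j$ we run through the $2^j$ functions $s:I_j\to\{0,1\}$. Each time we add $s$ to the current condition, extend the result so as to decide $\dot c_j$, and erase the values on $I_j$. We end up with a condition $p_{j+1}$ which forces $\dot c_j$ to belong to a set $\mathcal S_j$ of at most $2^j$ values. We then obtain $I_{j+1}$ by adding to $I_j$ a new point outside the domain of $p_{j+1}$. By the usual bookkeeping, we can arrange that every column which meets the domain of some $p_l$ receives infinitely many of these points. Then $\bigcup_jp_j$ is a condition, and it forces (c).

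Property (c) implies that $\aleph_1$ is preserved. By the $\Delta$-system lemma and the Continuum Hypothesis in $V$, antichains have cardinality at most $\aleph_1$, so that larger cardinals are preserved too. There are $\aleph_2$ conditions, hence at most $(\aleph_2^{\aleph_1})^{\aleph_1}=\aleph_2$ nice names for subsets of $\aleph_1$. Thus $2^{\aleph_1}=\aleph_2$ in the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
We work in the extension given by Lemma \ref{lem:forcing}. Up to a translation and a dilation, $\Omega$ contains the closure of $R=[-1,2)^n$. By a dyadic cube we mean a cube of some $\mathcal D_j$, for the shift $a=0$, which is contained in $R$. We identify it with the integers which describe it.
\medskip

\textit{Step one: a large family of functions.}

For $z\in\{0,1\}^\N$, let $\gamma_z$ be the probability measure on $[0,1]$ under which the binary digits are independent, and the $i$-th digit equals $z_i$ with probability $2/3$. It has no atoms. By the strong law of large numbers $\gamma_z\perp\Leb{1}$, and $\gamma_z\perp\gamma_{z'}$ if $z$ and $z'$ differ in infinitely many places. We fix $\zeta\in C^\infty_c((-1,2)^n)$ with $\zeta=1$ on $[0,1]^n$, and we set
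\[
v_z(x)=\zeta(x)\,\gamma_z((-\infty,x_1]),\qquad m_z=\big((\gamma_z+\Leb{1})\otimes\Leb{n-1}\big)\res R .
\]
Then $v_z\in BV(\Omega)$, $|Dv_z|\le Cm_z$ and $D^sv_z=\zeta e_1\,\gamma_z\otimes\Leb{n-1}$. By (a), the measures $D^sv_\xi$, $\xi\in X$, are mutually singular, and each has mass at least one. Hence $\|\sum_\xi t_\xi v_\xi\|_{BV(\Omega)}\ge\sum_\xi|t_\xi|$ for all finite linear combinations. By the Hahn--Banach theorem, each of the $2^{\aleph_2}$ functions from $X$ to $\{0,1\}$ is of the form $\xi\mapsto\T(v_\xi)$ for some $\T\in BV(\Omega)^*$.
\medskip

\textit{Step two: a small family of sets.}

Let $\mathcal K$ be the family of the sets $R\setminus\bigcup\mathcal C$, where $\mathcal C\in V$ is a collection of dyadic cubes. Since $V$ satisfies the Continuum Hypothesis, $\#\mathcal K\le\aleph_1$. We claim that, for every $\xi\in X$, every Borel set $B\subset\Omega$ and every rational $\delta>0$,
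\begin{equation}\label{eq:inner}
\text{there is $K\in\mathcal K$ such that $K\subset B$ and $m_\xi(B\setminus K)\le2\delta$.}
\end{equation}
We choose a compact set $B'\subset B\cap R$ with $m_\xi(B\setminus B')\le\delta$. The set $R\setminus B'$ is a countable disjoint union of dyadic cubes. We group them into finite unions $C_0,C_1,\dots$, in such a way that $m_\xi(C_j)\le16^{-j}\delta$ for $j\ge1$. By (c), there is a sequence $(\mathcal S_j)\in V$, where $\mathcal S_j$ consists of at most $2^j$ finite unions of dyadic cubes and contains $C_j$. Let $f\in V$ be an increasing function such that all members of $\mathcal S_j$ are unions of dyadic cubes of side $2^{-f(j)}$, and let $z\in V$ be given by (b).

Changing one digit of $z$ changes the $\gamma_z$-measure of a dyadic interval by a factor at most $2$, and the digits after the first $f(j)$ do not affect the intervals of length $2^{-f(j)}$. Therefore
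\[
2^{-j}m_z(C)\le m_\xi(C)\le2^jm_z(C)\qquad\text{for all }C\in\mathcal S_j .
\]
We set $\mathcal S_j'=\{C\in\mathcal S_j:m_z(C)\le8^{-j}\delta\}$ for $j\ge1$. Then $C_j\in\mathcal S'_j$. The sequence $(\mathcal S'_j)$ belongs to $V$, because $m_z(C)$ is a rational number computed from finitely many digits of $z$. Hence
\[
K:=R\setminus\Big(C_0\cup\bigcup_{j\ge1}\bigcup_{C\in\mathcal S'_j}C\Big)
\]
belongs to $\mathcal K$ and is contained in $B'$. Finally, $m_\xi(B'\setminus K)\le\sum_{j\ge1}2^j\cdot2^j\cdot8^{-j}\delta=\delta$, which proves \eqref{eq:inner}.
\medskip

\textit{Step three: conclusion.}

Let $\xi\in X$, and let $\Phi$ be a bounded set function which vanishes on $\mathcal K$. Given a finite Borel partition $P$, we refine it by splitting each $B\in P$ into $K$ and $B\setminus K$, with $K$ as in \eqref{eq:inner}. The corresponding Riemann sum of $\Phi$ against $Dv_\xi$ is at most $2C\delta\,\#P\sup|\Phi|$ in absolute value, and $\delta$ is arbitrary. So the Kolmogorov--Burkill integral of $\Phi$ against $Dv_\xi$ is zero, if it exists.

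It follows that, if $\T$ is of the form \eqref{eq:FS}, then the function $\xi\mapsto\T(v_\xi)$ on $X$ is determined by $g$ and by the restriction of $\Psi$ to $\mathcal K$. There are at most $(2^{\aleph_0})^{\aleph_1}=2^{\aleph_1}=\aleph_2$ such data. Since $\aleph_2<2^{\aleph_2}$, one of the functionals of Step one is not of the form \eqref{eq:FS}.
\end{proof}

\begin{remark}
The same proof, with $\gamma_\xi$ in place of $Dv_\xi$, shows that Mauldin's representation \cite{Mau} of the second dual of $C([0,1])$ by bounded set functions is independent of ZFC as well.
\end{remark}

The obstruction comes from the requirement that the Riemann sums converge along all partitions. As a final result, we observe that a small change in Mauldin's argument gives a representation in ZFC, if they are only required to converge along a fixed subnet. Unlike $F^\sharp$, this subnet depends on the axiom of choice and is in no way canonical.

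\begin{proposition}\label{prop:ZFC}
There exists an increasing net $(P_s)$ of finite Borel partitions of $\Omega$, which eventually refines every such partition, with the following property. A functional $\T$ belongs to $BV(\Omega)^*$ if and only if there exist $g\in L^\infty(\Omega)$ and a bounded set function $\Psi$ such that
\[
\T(u)=\int_\Omega gu\,dx+\lim_s\sum_{B\in P_s}\Psi(B)\cdot Du(B)\qquad\text{for all }u\in BV(\Omega).
\]
\end{proposition}

\begin{proof}
Let $\mathfrak c=2^{\aleph_0}$, and let $(P^\alpha)_{\alpha<\mathfrak c}$ list the finite Borel partitions of $\Omega$. Let $(\mu_\alpha)$ be a maximal family of mutually singular nonatomic probability measures on $\Omega$, indexed by a subset of $\mathfrak c$. The index $s$ runs over the finite subsets of $\mathfrak c$, directed by inclusion. We well-order these subsets by declaring that $t$ precedes $s$ if $\max(s\triangle t)\in s$. This order extends inclusion, and each $s$ has fewer than $\mathfrak c$ predecessors.

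We define $P_s$ by recursion. We first take a common refinement of the $P^\alpha$ with $\alpha\in s$ and of the $P_t$ with $t\subsetneq s$, in which each cell has positive $\mu_\alpha$-measure for at most one $\alpha\in s$. We call a cell active if there is such an $\alpha$. An active cell contains $\mathfrak c$ points, so that by splitting off one of them we can make it different from all the cells of the preceding partitions. This defines $P_s$, and each Borel set is an active cell of at most one $P_s$.

Given $\ell\in\Mm(\Omega)^*$, we set $\psi(B)=\ell(\mu_\alpha\res B)/\mu_\alpha(B)$ if $B$ is an active cell and $\alpha$ is the corresponding index. We set $\psi(\{x\})=\ell(\delta_x)$ for $x\in\Omega$, and $\psi=0$ on all other sets. Then $|\psi|\le\|\ell\|$. If $\mu$ is a Dirac mass, or the restriction of some $\mu_\alpha$ to a Borel set, then $\sum_{B\in P_s}\psi(B)\mu(B)=\ell(\mu)$ for all large $s$. By maximality these measures span a dense subspace of $\Mm(\Omega)$, so the sums converge to $\ell(\mu)$ for every $\mu\in\Mm(\Omega)$.

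Finally, $u\mapsto(u,Du)$ embeds $BV(\Omega)$ isometrically in $L^1(\Omega)\times\Mm(\Omega;\R^n)$. By the Hahn--Banach theorem, every $\T\in BV(\Omega)^*$ can be written as $\T(u)=\int_\Omega gu\,dx+\sum_i\ell_i(D_iu)$ with $g\in L^\infty(\Omega)$ and $\ell_i\in\Mm(\Omega)^*$, and we apply the construction to each $\ell_i$. The converse implication is clear.
\end{proof}

\end{document}
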